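\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Rotating words: tensor space, Specht modules and the blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Ryom-Hansen's theorems on the permutation modules $M_n(\lambda)$ in the Ariki-Terasoma-Yamada tensor space. They are dual Specht modules, they are modules for the blob algebra, and they have the same localizations and composition factors as the standard modules $\Delta_n(\lambda)$. The identification with the dual Specht module is a two-line calculation with the rotation of words. The comparison with $\Delta_n(\lambda)$ comes from the eigenvalues of a single vector, and it shows exactly when the two modules are isomorphic.
\end{abstract}

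\maketitle

\section{Introduction}

This paper is about three families of modules for the Ariki-Koike algebra $H(n,2)$. They are indexed by pairs $(n_1,n_2)$ with sum $n$, or equivalently by $\lambda=n_1-n_2$. The first consists of the weight spaces $M_n(\lambda)$ of the tensor space of Ariki, Terasoma and Yamada [ATY], and the second of the Specht modules $S(n_1,n_2)$ of [DJM]. The third consists of the standard modules $\Delta_n(\lambda)$ of the blob algebra $b_n$ of Martin and Saleur [MS], which is a quotient of $H(n,2)$.

\medskip
The relation between them was found by Ryom-Hansen [RH]. He proved that $M_n(\lambda)$ is a $b_n$-module, that it is the contragredient dual of $S(n_1,n_2)$, and that it has the composition factors of $\Delta_n(\lambda)$. He also showed that it localizes and restricts much like $\Delta_n(\lambda)$, but cannot always be recovered from its localization. We prove all of these statements under the same or weaker hypotheses, using no result of [RH].

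\medskip
Our point of view is to replace the non-local generator $X$ by the product $Xg_1\cdots g_{n-1}$. In a suitable basis of the Specht module this element just rotates words, and the duality theorem can be read off. That the tensor space satisfies the Ariki-Koike relations is then a consequence. The proof in [RH] takes those relations and a triangularity lemma from [ATY], makes a separate tableau calculation, and applies Mathas's theorem on duals of Specht modules. None of these steps is needed here.

\medskip
The same calculation presents $M_n(\lambda)$ by one generator, which is an eigenvector for the first and last Jucys-Murphy elements. Comparing its two eigenvalues replaces the straightening arguments used in [RH] for the adjointness map. It also shows that $M_n(\lambda)$ and $\Delta_n(\lambda)$ are reductions of two lattices in one module. So their composition factors agree, and we need neither the simple $b_n$-modules nor any eigenvalue multiplicities on diagrams.

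\medskip
Several ingredients have a history. The rotation is the familiar extra generator of the extended affine Hecke algebra. That Specht modules of higher level are induced modules is known in general, see section 8.1 of [KMR]. The map in Theorem \ref{loc} is that of [MR] and [RH], and our check of it is a condensed form of theirs. The comparison of lattices goes back to Brauer. For the affine Temperley-Lieb algebra, Graham and Lehrer [GL] showed that cell modules have the composition factors of certain standard modules of the affine Hecke algebra. Morin-Duchesne and Saint-Aubin [MSA] compared cell modules with the XXZ spin chain through the determinant of an intertwiner, and Pinet and Saint-Aubin [PSA] found the structure of that chain. Corollary \ref{when} is a blob counterpart of the isomorphism criterion of [MSA].

\section{Preliminaries}

Let $k$ be an integral domain, $q\in k^\times$ and $\lambda_1,\lambda_2\in k$. The algebra $H=H(n,2)$ has generators $X,g_1,\dots,g_{n-1}$. The $g_i$ satisfy the braid relations of type $A$ and $(g_i-q)(g_i+q^{-1})=0$. The remaining relations are
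$$ g_1Xg_1X=Xg_1Xg_1,\qquad Xg_i=g_iX\ \ (i\ge2),\qquad (X-\lambda_1)(X-\lambda_2)=0. $$
Reversal of products is an antiinvolution $*$, and it defines the contragredient dual $N^\circledast$ of a module $N$. We write $H^A$ for the Hecke algebra of type $A$ on the $g_i$, and put
$$ c=g_1g_2\cdots g_{n-1},\qquad X_n=c^*Xc. $$
The Jucys-Murphy element $X_n$ commutes with $X,g_1,\dots,g_{n-2}$ when $n\geq 2$, see [AK].

\medskip
Fix $n_1,n_2\ge0$ with $n_1+n_2=n$ and set $\lambda=n_1-n_2$. The Specht module $S(n_1,n_2)$ is the cell module of [DJM], [DJMa] for the bipartition $((n_1),(n_2))$. We use only the following description. It is $k$-free of rank $\binom n{n_1}$, and it is generated over $H^A$ by the vector $z$ of the initial tableau, which satisfies
\begin{equation}\label{z}
g_iz=qz\ \ (i\ne n_1),\qquad Xz=\lambda_1z,\qquad X_nz=q^{2n_2-2}\lambda_2z.
\end{equation}
Here and below, an equation involving $\lambda_a$ is omitted if $n_a=0$. The basis is given in [DJMa, Theorem 3.26] and the eigenvalues in [JM, Proposition 3.7]. Their $T_i$ and $q$ are our $qg_i$ and $q^2$.

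\medskip
Next comes the tensor space. Let $M=M_n(\lambda)$ be the free $k$-module on the words with $n_1$ letters $1$ and $n_2$ letters $2$. The sum of these modules over $\lambda$ is $V^{\otimes n}$, with $V$ of rank two. In Jimbo's representation of $H^A$, see [J], $g_i$ acts on the letters in positions $i,i+1$ by
$$ aa\mapsto q\cdot aa,\qquad 21\mapsto12,\qquad 12\mapsto21+(q-q^{-1})\cdot12. $$
Moving a $1$ to the left, or a $2$ to the right, gives
\begin{equation}\label{move}
c\,(v1)=q^{n_1-1}\,1v,\qquad c^*(2v)=q^{n_2-1}\,v2
\end{equation}
for words $v1$ and $2v$ in $M$. The operator assigned to $X$ in [ATY] is
\begin{equation}\label{ATY}
T=(c^*)^{-1}\rho,\qquad\text{where}\quad\rho(av)=\lambda_aq^{n_a-1}\,va\quad(a=1,2).
\end{equation}
We declare the words orthonormal for a bilinear form $\langle\ ,\ \rangle$ and denote transposes by $t$. Note that $g_i^t=g_i$.

Since $g_i$ changes $21$ into $12$, each of the words $1^{n_1}2^{n_2}$ and $2^{n_2}1^{n_1}$ generates $M$ over $H^A$. The $H^A$-module induced from the character $g_i\mapsto q$ $(i\ne n_1)$ of the parabolic subalgebra therefore maps onto $M$, with its generator going to $1^{n_1}2^{n_2}$. Both are free of rank $\binom n{n_1}$, so this map is an isomorphism.

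\medskip
Finally, the blob algebra $b_n$ has generators $X,U_1,\dots,U_{n-1}$ and relations
\begin{gather*}
U_i^2=-[2]U_i,\qquad U_iU_{i\pm1}U_i=U_i,\qquad (X-\lambda_1)(X-\lambda_2)=0,\\
U_1XU_1=-q(\lambda_1+\lambda_2)U_1,
\end{gather*}
together with $U_iU_j=U_jU_i$ for $|i-j|\ge2$ and $XU_i=U_iX$ for $i\ge2$. Here $[r]=(q^r-q^{-r})/(q-q^{-1})$, so $[2]=q+q^{-1}$. We set $b_0=M_0(0)=k$. For
\begin{equation}\label{par}
\lambda_1=\frac{q^m}{q-q^{-1}},\qquad\lambda_2=\frac{q^{-m}}{q-q^{-1}},\qquad m\in\mathbb Z,
\end{equation}
the substitution $U_0=X-\lambda_1$ turns the relations involving $\lambda_1,\lambda_2$ into $U_0^2=-[m]U_0$ and $U_1U_0U_1=[m-1]U_1$. This is the algebra $b_n(q,m)$ of [MW] and [RH].

As in [MW], $b_n$ is a quotient of $H$ through $g_i\mapsto U_i+q$. The type $A$ relations are the usual Temperley-Lieb ones, and in $b_n$ the element
$$ g_1Xg_1X=qXU_1X+q^2X^2-q\lambda_1\lambda_2U_1 $$
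is fixed by reversal. Neither $H$ nor $b_n$ changes when $\lambda_1$ and $\lambda_2$ are interchanged.

\section{Specht modules and duality}

We begin with the calculation on which the paper rests.

\begin{lemma}\label{key}
Let $N$ be an $H$-module and let $z\in N$ satisfy \eqref{z}. Let $f:M\to N$ be the $H^A$-linear map with $f(1^{n_1}2^{n_2})=z$. Then $Xf=fT^t$.
\end{lemma}

\begin{proof}
The map $f$ exists because $M$ is induced. A word $1v$ arises from $1^{n_1}2^{n_2}$ by applying inverses of $g_2,\dots,g_{n-1}$, and these commute with $X$. A word $v2$ arises by applying inverses of $g_1,\dots,g_{n-2}$, and these commute with $X_n$. Hence
\begin{equation}\label{eig}
Xf(1v)=\lambda_1f(1v),\qquad X_nf(v2)=q^{2n_2-2}\lambda_2f(v2).
\end{equation}
Together with \eqref{move} this gives
\begin{align*}
Xc\,f(v1)&=q^{n_1-1}Xf(1v)=\lambda_1q^{n_1-1}f(1v),\\
Xc\,f(v2)&=(c^*)^{-1}X_nf(v2)=\lambda_2q^{n_2-1}f(2v).
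\end{align*}
In other words $Xcf=f\rho^t$. But $cf=fc$, and $\rho^t=T^tc$ by \eqref{ATY}. Cancel $c$.
\end{proof}

\begin{Thm}\label{dual}
The operators $g_i$ and $X=T$ make $M_n(\lambda)$ an $H$-module, and
$$ M_n(\lambda)\cong S(n_1,n_2)^\circledast. $$
\end{Thm}

\begin{proof}
Take $N=S(n_1,n_2)$ in the lemma. Then $f$ is a surjection between free modules of the same rank, hence bijective. So $g_i^t$ and $T^t$ are the matrices of $g_i$ and $X$ in a basis of $S(n_1,n_2)$. Now transpose.
\end{proof}

From here on we write $X$ for $T$. By \eqref{move} and \eqref{ATY}, and since $X_n=\rho c$ on $M$, we have
\begin{equation}\label{eigM}
X(2v)=\lambda_2\,2v,\qquad X_n(v1)=q^{2n_1-2}\lambda_1\,v1.
\end{equation}
In particular the generator $w=2^{n_2}1^{n_1}$ satisfies
\begin{equation}\label{w}
g_iw=qw\ \ (i\ne n_2),\qquad Xw=\lambda_2w,\qquad X_nw=q^{2n_1-2}\lambda_1w.
\end{equation}

\begin{Cor}\label{univ}
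The $H$-module $M_n(\lambda)$ is presented by the generator $w$ and the relations \eqref{w}. It is the Specht module $S(n_2,n_1)$ formed with $\lambda_1,\lambda_2$ interchanged.
\end{Cor}

\begin{proof}
By Lemma \ref{key} and Theorem \ref{dual}, $S(n_1,n_2)$ is presented by \eqref{z}. Interchanging the indices $1$ and $2$ turns \eqref{z} into \eqref{w}. So the interchanged Specht module maps onto $M$, and the ranks agree.
\end{proof}

\section{The tensor space as a module for the blob algebra}

Put $s=12-q\cdot21$. On $M$, the operator $U_i=g_i-q$ acts on positions $i,i+1$ by $x\mapsto-q^{-1}\langle x,s\rangle s$. For either letter $a$ this gives
\begin{equation}\label{cup}
g_1s=-q^{-1}s,\qquad U_1(as)=sa,\qquad U_2(sa)=as.
\end{equation}

\begin{Thm}\label{blob}
The actions of $H$ on $M_n(\lambda)$, on $V^{\otimes n}$ and on $S(n_1,n_2)$ factor through $b_n$. In particular Theorem \ref{dual} is an isomorphism of $b_n$-modules.
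\end{Thm}

\begin{proof}
By duality it is enough to treat $M$. The Temperley-Lieb relations follow from \eqref{cup}, so only the relation for $U_1XU_1$ remains. Let $su$ and $sv$ be vectors of $M$, with $u,v$ words. By \eqref{eigM} we have $\langle X(21v),su\rangle=-q\lambda_2\delta_{uv}$. By \eqref{ATY} and \eqref{cup},
\begin{align*}
\langle X(12v),su\rangle&=\langle\rho(12v),c^{-1}(su)\rangle\\
&=\lambda_1q^{n_1-1}\big\langle\,2v1,\ g_{n-1}^{-1}\cdots g_2^{-1}(q^2\cdot21u-q\cdot12u)\big\rangle=q^2\lambda_1\delta_{uv}.
\end{align*}
In the last step, the term $12u$ keeps its first letter and contributes nothing, while $21u$ goes to $q^{1-n_1}\,2u1$ by \eqref{move}. Thus $\langle X(sv),su\rangle=q^2(\lambda_1+\lambda_2)\delta_{uv}$, which means that $U_1X(sv)=-q(\lambda_1+\lambda_2)\,sv$. The vectors $sv$ span $U_1M$.
\end{proof}

\section{Localization, globalization and composition factors}

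Our first two results in this section hold over any domain $k$.

\begin{Thm}\label{loc}
Let $n\ge2$. If $\lambda=\pm n$ then $U_{n-1}M_n(\lambda)=0$. Otherwise $v\mapsto vs$ is an isomorphism of $b_{n-2}$-modules $M_{n-2}(\lambda)\to U_{n-1}M_n(\lambda)$.
\end{Thm}

\begin{proof}
Everything is clear from the formula for $U_{n-1}$, except linearity for $X$ when $n\ge3$. By \eqref{cup} we have $g_2g_1(as)=g_2(q\,as+sa)=q\,sa$. Therefore
$$ g_{n-2}^{-1}g_{n-1}^{-1}\rho(avs)=\lambda_aq^{n_a-2}\,vas=\rho(av)\,s. $$
Applying $g_1^{-1}\cdots g_{n-3}^{-1}$ gives $X(avs)=X(av)\,s$.
\end{proof}

For $|\lambda|<n$ define
$$ d=\lambda_1-q^{2n_2}\lambda_2\in k,\qquad D=q^{2-2n_1}(X_n-q^{2n-2}X)\in b_n. $$

\begin{lemma}\label{D}
We have $Dw=dw$, and $D$ kills every $b_n$-module that is killed by $U_{n-1}$. Consequently $dM\subseteq b_nU_{n-1}M$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{w}. If $U_{n-1}$ acts as zero, then so does every $U_i$, because $U_i=U_iU_{i+1}U_i$. Then all $g_i$ act as $q$, and $X_n$ acts as $q^{2n-2}X$. For the last claim, apply this to $M/b_nU_{n-1}M$, which is generated by the class of $w$.
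\end{proof}

For the rest of the paper we adopt the hypotheses of [RH]. Thus $k$ is an algebraically closed field, $q^4\ne1$, and $\lambda_1,\lambda_2$ are given by \eqref{par}, with $\lambda_1\ne\lambda_2$ and $\lambda_1\ne q^2\lambda_2$. The idempotent $e=-U_{n-1}/[2]$ satisfies $eb_ne=eb_{n-2}\cong b_{n-2}$. It defines the functor $FN=eN$ and its left adjoint $GN=b_ne\otimes_{b_{n-2}}N$. Theorem \ref{loc} says that $FM_n(\lambda)\cong M_{n-2}(\lambda)$ for $|\lambda|<n$.

We need these basic facts about the standard modules, see [MW1] and [CGM].
\begin{itemize}
\item The dimension of $\Delta_n(\lambda)$ is $\binom n{n_1}$.
\item On $\Delta_n(n)$ and $\Delta_n(-n)$ all $U_i$ vanish, and $X$ acts by $\lambda_1$ and $\lambda_2$ respectively.
\item For $|\lambda|<n$ we have $F\Delta_n(\lambda)\cong\Delta_{n-2}(\lambda)$, and the adjointness map $GF\Delta_n(\lambda)\to\Delta_n(\lambda)$ is an isomorphism. For $n=2$ this says $\Delta_2(0)=b_2e$, with $\Delta_0(0)=k$.
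\end{itemize}
By \eqref{eigM}, the first two facts give $M_n(\pm n)\cong\Delta_n(\pm n)$.

\medskip
We now let $\lambda_1$ vary. Let $\tilde b_n$ and $\tilde M_n(\lambda)$ be defined over the polynomial ring $k[y]$, with $y$ in place of $\lambda_1$. Their reductions modulo $p=y-\lambda_1$ are $b_n$ and $M_n(\lambda)$. A \emph{lattice} is a $\tilde b_n$-submodule $L\subseteq\tilde M_n(\lambda)$ of full rank over $k[y]$. Its reduction $\overline L=L/pL$ is a $b_n$-module of dimension $\binom n{n_1}$.

\begin{lemma}\label{lat}
a) For any lattice $L\subseteq\tilde M_n(\lambda)$, the modules $\overline L$ and $M_n(\lambda)$ have the same composition factors.

b) Let $|\lambda|<n$. For any lattice $L\subseteq\tilde M_{n-2}(\lambda)$ there are a lattice $L'\subseteq\tilde M_n(\lambda)$ and a surjection $G\overline L\to\overline{L'}$.
\end{lemma}

\begin{proof}
Part a) is Brauer's argument. The module $Q=\tilde M_n(\lambda)/L$ has finite length, so the kernel and cokernel of $p$ on $Q$ have the same composition factors. By the snake lemma they are also the kernel and cokernel of $\overline L\to M_n(\lambda)$.

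For b), let $L'=\tilde b_n(Ls)$, and choose $0\ne h\in k[y]$ with $h\tilde M_{n-2}(\lambda)\subseteq L$. By Theorem \ref{loc} and Lemma \ref{D}, applied over $k[y]$, the nonzero polynomial $h\cdot(y-q^{2n_2}\lambda_2)$ multiplies $\tilde M_n(\lambda)$ into $L'$. So $L'$ is a lattice. The map $v\mapsto vs$ induces $\overline L\to F\overline{L'}$, and its image generates $\overline{L'}$. The adjoint map is the required surjection.
\end{proof}

\begin{Thm}\label{groth}
The standard module $\Delta_n(\lambda)$ is the reduction of a lattice in $\tilde M_n(\lambda)$. Hence $\Delta_n(\lambda)$ and $M_n(\lambda)$ are equal in the Grothendieck group of $b_n$.
\end{Thm}

\begin{proof}
For $n=|\lambda|$ take the whole module. If $\Delta_{n-2}(\lambda)\cong\overline L$, then $\Delta_n(\lambda)\cong G\overline L$ maps onto some $\overline{L'}$ by Lemma \ref{lat} b), and the dimensions agree. The second statement follows from Lemma \ref{lat} a).
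\end{proof}

The scalar $d$ also decides whether $M$ is recovered from its localization.

\begin{Thm}\label{adj}
Let $|\lambda|<n$. The adjointness map $\varphi:GFM_n(\lambda)\to M_n(\lambda)$ is an isomorphism if $\lambda_1\ne q^{2n_2}\lambda_2$. Otherwise it is neither surjective nor injective.
\end{Thm}

\begin{proof}
Suppose $d\ne0$. The image of $\varphi$ is $b_neM$, which equals $M$ by Lemma \ref{D}. Let $K=\ker\varphi$. Since $F\varphi$ is bijective, $eK=0$. So $K$ is killed by $D$ and by all $U_i$.

Choose $x$ with $\varphi(x)=d^{-1}w$, and put $w'=Dx$. Then $\varphi(w')=w$, and we claim that $w'$ satisfies \eqref{w}. Indeed, $(X-\lambda_2)x\in K$ gives $(X-\lambda_2)w'=D(X-\lambda_2)x=0$, and the same argument applies to $X_n$. For $i\ne n_2$ we have $U_iw'\in K$, so $-[2]U_iw'=U_i^2w'=0$.

By Corollary \ref{univ}, $w\mapsto w'$ now defines a section of $\varphi$. Thus $K$ is a quotient of $GFM$. As $GFM$ is generated by $eGFM$, we get $K=b_neK=0$.

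Suppose $d=0$. Then a basis vector of $\Delta_n(-n)$ satisfies \eqref{w}. So $M$ has a nonzero quotient killed by $e$, and $\varphi$ is not surjective. Lemma \ref{lat} b) with $L=\tilde M_{n-2}(\lambda)$ gives $\dim GFM\ge\dim M$, so $\varphi$ is not injective either.
\end{proof}

When $q$ has odd order $l$, the condition in the theorem reads $n_2\not\equiv m\bmod l$, as in [RH].

The proofs of Theorems \ref{loc} and \ref{adj} remain valid with $\lambda_1,\lambda_2$ interchanged, and $F,G$ are unaffected. By Corollary \ref{univ} they therefore apply to Specht modules. For $|\lambda|<n$ we get $FS(n_1,n_2)\cong S(n_1-1,n_2-1)$, and the adjointness map of $S(n_1,n_2)$ is an isomorphism exactly when $\lambda_2\ne q^{2n_1}\lambda_1$.

\begin{Rem}
For $q$ of odd order $l$, this last condition is $n_1\not\equiv-m\bmod l$. It corrects the condition $n_1\equiv m\bmod l$ printed in Corollary 2 of the arXiv version of [RH].
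\end{Rem}

\begin{Cor}\label{when}
a) $M_n(\lambda)\cong\Delta_n(\lambda)$ if and only if $q^{2j}\ne q^{2m}$ for all integers $j$ with $\max(0,-\lambda)<j\le n_2$.

b) $S(n_1,n_2)\cong\Delta_n(\lambda)$ if and only if $q^{2j}\ne q^{-2m}$ for all integers $j$ with $\max(0,\lambda)<j\le n_1$.

In particular, if $q$ has order $l$ and $n_1,n_2\ge l$, then none of $M_n(\lambda)$, $S(n_1,n_2)$ and their duals is isomorphic to $\Delta_n(\lambda)$.
\end{Cor}

\begin{proof}
For $|\lambda|<n$, a module $N$ is isomorphic to $\Delta_n(\lambda)$ if and only if $FN\cong\Delta_{n-2}(\lambda)$ and $GFN\to N$ is an isomorphism. Parts a) and b) follow by induction from $n=|\lambda|$. If $n_1,n_2\ge l$, each range of $j$ contains $l$ consecutive integers, so both conditions fail. The duals are covered by Theorem \ref{dual}.
\end{proof}

\section{Restriction and walls}

The restriction rule of [RH] follows from the same eigenvalue formulas.

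\begin{Thm}
For $n\geq 2$ and $|\lambda|<n$ there is an exact sequence of $b_{n-1}$-modules
$$ 0\to M_{n-1}(\lambda-1)\to M_n(\lambda)\to M_{n-1}(\lambda+1)\to0. $$
It splits if $q^{2(\lambda+m)}\ne1$, that is, if $\lambda$ is not on a wall.
\end{Thm}

\begin{proof}
Let $W$ be the span of the words ending in $1$. For letters $a,b$ we have $g_{n-1}^{-1}\rho(avb)=\rho(av)\,b$, exactly if $b=1$ and modulo $W$ if $b=2$. By \eqref{ATY} the same holds for $X(avb)=X(av)\,b$. So $W\cong M_{n-1}(\lambda-1)$ is a submodule, with quotient $M_{n-1}(\lambda+1)$.

The element $X_n$ commutes with $b_{n-1}$. It acts on $W$ by $q^{2n_1-2}\lambda_1$, by \eqref{eigM}. It acts on $M/W$ by $q^{2n_2-2}\lambda_2$, by the transpose of \eqref{eig}. The ratio of these scalars is $q^{2(\lambda+m)}$. When they differ, the second eigenspace is a complement to $W$.
\end{proof}

\end{document}
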